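\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sW}{\mathsf W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{\bf Exact Wasserstein asymptotics for diffusions with heavy-tailed trapping: a non-Gaussian critical law in every dimension $d\ge3$}
\author{Claude}
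\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffusion on a closed manifold of dimension $d\ge3$, delayed by random trapping times with tail exponent $d/(d-1)$. For every $1\le p<d/(d-1)$, we prove that the $p$-Wasserstein distance between its empirical and invariant measures, divided by $T^{-1/d}(\log T)^{1-1/d}$, converges to a positive deterministic constant. The same holds for randomly weighted i.i.d.\ samples. This is a stable counterpart of the Ajtai--Koml\'os--Tusn\'ady law, with its exact constant. The constant solves a convex problem on a Poisson space and is strictly smaller than the value predicted by the linear Poisson equation. For $p>1$ we also find the limiting distribution of the transport distances.
\end{abstract}

\section{Introduction and main result}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge3$, with distance $\rho$. Fix $V\in C^2(M)$ such that $\mu:=e^V\vol$ has mass one, and a $C^1$ vector field $Z$ with $\dv_\mu Z=0$. Let $X$ be the diffusion with generator $\Delta+\nabla V\cdot\nabla+Z$. Its occupation measure $\mu^0_T:=\frac1T\int_0^T\delta_{X_t}\dd t$ approaches $\mu$ at a known speed in Wasserstein distance. By \cite[Theorem 1.1]{WWZ}, see also \cite[(1.1)]{TWZ}, for each starting point $x$ and large $T$,
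\begin{equation}\label{rates}
\E^x[\W_2^2(\mu_T^0,\mu)]\le C\begin{cases}T^{-1}&\text{if }d=3,\\ T^{-1}\log T&\text{if }d=4,\\ T^{-2/(d-2)}&\text{if }d\ge5.\end{cases}
\end{equation}
In the critical case $d=4$, Trevisan, Wang and Zhu \cite{TWZ} showed that the exact coefficient of $T^{-1}\log T$ is $\vol(M)/(8\pi^2)$.

Their logarithm has the same origin as the one found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT} for i.i.d.\ points in the plane: all length scales make comparable, nearly Gaussian contributions to the flux that equalizes the two measures. For the planar problem with $p=2$, the constant was predicted in \cite{CLPS} from a linear Poisson equation and established in \cite{AST}. Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}, building on \cite{AVT}, recently obtained it on the torus for every finite $p$; see \cite{HWWM} for $p=1$ on the square. These critical laws are all Gaussian, and each model is critical in a single dimension.

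Here we determine the exact constant in a second critical law, which is not Gaussian and occurs in every dimension $d\ge3$. It appears when the diffusion is held in traps. Let $S$ be a subordinator independent of $X$, with drift $b\ge0$ and L\'evy measure $\pi$, normalized by $\E S_1=b+\int m\,\pi(\dd m)=1$. The trapped diffusion and its empirical measure are
\[
Y_s:=X_{\inf\{t\,:\,S_t>s\}},\qquad \mu_T:=\frac1T\int_0^T\delta_{Y_s}\dd s .
\]
Thus $Y$ follows the path of $X$ and waits for a time $m$ whenever $S$ has a jump of size $m$. Set
\[
\alpha:=\frac d{d-1},\qquad \Lambda(a):=\int_{(0,a]}m^\alpha\,\pi(\dd m).
\]
Our standing assumption is that the moment of order $\alpha$ just fails to exist:
\begin{equation}\label{crit}
\Lambda\text{ is unbounded and slowly varying at infinity.}
\end{equation}
For large $T$ let $a_T:=\sup\{a: T\Lambda(a)\ge a^\alpha\}$. Since $\Lambda$ is nondecreasing and right-continuous, $T\Lambda(a_T)=a_T^\alpha$. The rate of convergence will be
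\[
\eps_T:=a_T/T=T^{-1/d}\Lambda(a_T)^{1-1/d}.
\]
The main example is $\pi((m,\infty))\sim c\,m^{-\alpha}$, for which $\eps_T\sim T^{-1/d}(c\log T)^{1-1/d}$.

To define the constant, let $N$ be a Poisson process on $(0,1)\times\R^d$ with Lebesgue intensity. Write $\tilde N$ for its compensated version and $\cF_t$ for the $\sigma$-field of the points with first coordinate at most $t$. Put
\[
\ee(y):=-\frac{y}{|\mathbb S^{d-1}|\,|y|^d},\qquad \sH:=\int\ee(y)\,\tilde N(\dd t,\dd y).
\]
The vector $\sH$ is isotropic and $\alpha$-stable. It is the gravitational field of a Poisson cloud of unit masses, whose law for $d=3$ is the Holtsmark distribution \cite{Ch}. Let $\cS$ be the linear span of the random vectors
\begin{equation}\label{simple}
\Xi\int_{(s,t]\times\R^d}w(y)\,N(\dd u,\dd y),
\end{equation}
where $0\le s<t\le1$, the real variable $\Xi$ is bounded and $\cF_s$-measurable, and $w\in C_c^\infty(\R^d;\R^d)$ has $\dv w=0$. For $1\le p<\alpha$, set
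\begin{equation}\label{kappa}
\kappa_{p,d}:=\inf_{\sV\in\cS}\E|\sH+\sV|^p .
\end{equation}
For $p>1$, uniform convexity gives a unique minimizer $\sB$ in the $L^p$-closure of $\sH+\cS$.

\begin{theorem}\label{T1}
Let $d\ge3$ and $1\le p<d/(d-1)$, and assume \eqref{crit}. For every $x\in M$,
\begin{equation}\label{main}
\lim_{T\to\infty}\E^x\bigg|\frac{\W_p^p(\mu_T,\mu)}{\eps_T^p}-\kappa_{p,d}\int_Me^{(1-p/d)V}\dd\!\vol\bigg|=0 .
\end{equation}
If $p>1$ and $\gamma_T$ is an optimal coupling of $\mu$ and $\mu_T$, then for every bounded Lipschitz $\varphi$,
\begin{equation}\label{law}
\int\varphi\big(\eps_T^{-1}e^{V(y)/d}\rho(y,z)\big)\,\gamma_T(\dd y,\dd z)\longrightarrow\E\varphi(|\sB|)\quad\text{in probability.}
\end{equation}
Both statements also hold, with $T=n$, for the weighted samples $\sum_{i\le n}m_i\delta_{x_i}/\sum_{i\le n}m_i$. Here the $x_i$ have law $\mu$, the positive weights $m_i$ have a law $\pi$ with mean one satisfying \eqref{crit}, and all variables are independent.
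\end{theorem}

We also prove that, for every ball $B_R\subset\R^d$ centred at the origin,
\begin{equation}\label{bounds}
\frac{1-e^{-|B_R|}}{|B_R|}\int_{B_R}|\ee|^p\dd y\ \le\ \kappa_{p,d}\ <\ \E|\sH|^p .
\end{equation}
The linear Poisson equation would predict the constant $\E|\sH|^p$. So, in contrast with \cite{AST,TWZ}, that prediction is wrong for every admissible $p$. The lower bound shows that $\kappa_{p,d}>0$ and that $\kappa_{p,d}\to\infty$ as $p\uparrow\alpha$. Since $\W_p$ increases with $p$, the range in the theorem is optimal: for $p\ge\alpha$, the ratio $\W_p(\mu_T,\mu)/\eps_T$ tends to infinity in probability. As in \cite{TWZ}, the limit does not involve $Z$.

The closest earlier work on weighted points that we know consists of Huesmann's cost estimates for compound Poisson measures \cite{Hu} and the study of importance sampling by Coste and Goldman \cite{CG}. Neither gives a critical limit of this type. The subordinated diffusions of \cite{WW} are the jump processes $X_{S_t}$, which use the opposite time change.

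Two limitations should be stated. We have no closed formula for $\kappa_{p,d}$. Also, the theorem does not address the conjecture of \cite{MT} on diffusions without traps in dimension $d\ge5$; the diffusion enters our proof only through \eqref{rates}.

Three ideas come from \cite{AGGT}, where the noise is Gaussian: describing the constant by a martingale problem indexed by the scale, lifting martingales to random fields, and using M\"uller's truncation theorem for $p=1$. The picture of dilute inclusions at widely separated scales is that of the differential scheme for composites \cite{Av}. Our starting observation is that each atom has a natural radius and a natural ``time''. In these variables, the atoms seen from any fixed point form exactly the process $N$, so no central limit theorem is needed. Section~\ref{sec:const} studies the problem \eqref{kappa}. Section~\ref{sec:poisson} proves the asymptotics for a Poisson model. Section~\ref{sec:proof} compares this model with $\mu_T$.

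Throughout, $p'=p/(p-1)\in(d,\infty]$, and $\|\cdot\|_q$ and $\|\cdot\|_{L^q}$ are the norms of $L^q(\PP)$ and $L^q(\mu)$. The symbols $o_\PP$ and $O_\PP$ refer to convergence and boundedness in probability as $T\to\infty$.

\section{The limiting constant}\label{sec:const}

Let $\cG$ be defined like $\cS$, but with $w=\nabla\psi$ and $\psi\in C_c^\infty(\R^d)$ in \eqref{simple}. In both cases $\int w\dd y=0$, so $N$ may be replaced by $\tilde N$.

Call an element of $\cS$ or $\cG$ \emph{regular} if it is a sum of terms \eqref{simple} with $0<s<t<1$ and
\begin{equation}\label{cyl}
\Xi=F\big(N(\phi_1),\dots,N(\phi_l)\big),\qquad\phi_j\in C_c^\infty\big((0,s)\times\R^d\big),
\end{equation}
where $F$ is bounded and Lipschitz. The variables \eqref{cyl} are dense in $L^q(\cF_s)$, and the two factors in \eqref{simple} are independent. Hence regular elements are dense in $\cS$ and in $\cG$ for every norm $\|\cdot\|_q$ with $q<\infty$.

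\begin{proposition}\label{dual}
There is a random vector $\sQ^*$ with $\|\sQ^*\|_{p'}=1$ and $\E[\sH\cdot\sQ^*]=\kappa_{p,d}^{1/p}$ which, for every finite $q\in[2,p']$, is a limit in $L^q$ of regular elements of $\cG$. If $p>1$, then $|\sB|=\kappa_{p,d}^{1/p}|\sQ^*|^{p'-1}$.
\end{proposition}

We use two standard facts on Poisson integrals. First, for any Poisson process $\mathcal P$ with intensity $n$, a deterministic vector-valued $g$ and $1\le q\le2$,
\begin{equation}\label{poi}
\|\tilde{\mathcal P}(g)\|_q\le\|g\|_{L^2(n)},\qquad \|\tilde{\mathcal P}(g)\|_q\le C\|g\|_{L^q(n)} .
\end{equation}
Applying these to $\ee$ outside and inside the unit ball shows that $\sH\in L^q$ for $q<\alpha$. Second, every centred square-integrable function of $N$ equals $\int g\dd\tilde N$ for a predictable $g=g_t(y)$, see \cite{LP}. For $2\le q<\infty$, the Burkholder--Rosenthal inequalities (see \cite{MR}) give
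\begin{equation}\label{BR}
\E\Big|\int g\dd\tilde N\Big|^q\asymp\E\Big(\int_0^1\|g_t\|_{L^2(\R^d)}^2\dd t\Big)^{q/2}+\E\int_0^1\|g_t\|^q_{L^q(\R^d)}\dd t .
\end{equation}

\begin{proof}[Proof of \eqref{bounds}]
For the lower bound, let $g:=|\ee|^{p-2}\ee\,1_{B_R}$. Let $\tau$ be the time of the first point of $N$ in $(0,1)\times B_R$, with $\tau=1$ if there is none, and put
\[
\sQ:=\int1_{\{t\le\tau\}}\,g(y)\,\tilde N(\dd t,\dd y).
\]
Since $g$ is odd, $\sQ$ is the value of $g$ at that first point, or zero if there is none. A divergence-free field has zero flux through every sphere, so $\int g\cdot w\dd y=0$ for such $w$. It\^o's isometry therefore shows that $\sQ$ is orthogonal to $\cS$.

Put $\ell:=\E\tau\int_{B_R}|\ee|^p$. The isometry, applied to $\ee 1_{\{|y|>\delta\}}$ with $\delta\downarrow0$, gives $\E[\sH\cdot\sQ]=\ell$. Moreover $\|\sQ\|_{p'}=\ell^{1/p'}$. By H\"older's inequality, $\|\sH+\sV\|_p\ge\ell^{1/p}$ for all $\sV\in\cS$. It remains to note that $\E\tau=(1-e^{-|B_R|})/|B_R|$.

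For the upper bound, suppose that $\sV=0$ is a minimizer. Then $|\sH|^{p-2}\sH$ is orthogonal to $\cS$. Write $\sH':=\E[\sH\mid\cF_{1/2}]$ and $u(c):=\E|c+\sH-\sH'|^p$. Both $\sH'$ and $\sH-\sH'$ are isotropic $\alpha$-stable. Hence $\sH'$ has full support, and $u$ is smooth, because all derivatives of the stable density are $O(|c|^{-d-\alpha})$.

Test the orthogonality with \eqref{simple} for $s=1/2$, $t=1$ and $w$ supported away from $0$. Mecke's formula gives $\E[\Xi\int w(y)\cdot\nabla u(\sH'+\ee(y))\dd y]=0$ for all $\Xi$. Thus, for every $c$, the field $y\mapsto\nabla u(c+\ee(y))$ is curl-free on $\R^d\setminus\{0\}$. In other words, $D^2u(c+\ee(y))$ commutes with $D\ee(y)$, which is a nonzero multiple of $\mathrm{Id}-d\,y\otimes y/|y|^2$.

As $c$ and $y$ are arbitrary, $D^2u=\lambda\,\mathrm{Id}$ for a scalar function $\lambda$. For $i\ne j$ we get $\partial_j\lambda=\partial_i(\partial_i\partial_ju)=0$. So $u$ is a polynomial of degree at most two. This is impossible, since $u(c)\sim|c|^p$ at infinity and $1\le p<2$.
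\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
By the Hahn--Banach theorem there is $\sQ^*$, orthogonal to $\cS$, with $\|\sQ^*\|_{p'}\le1$ and $\E[\sH\cdot\sQ^*]=\kappa_{p,d}^{1/p}$. The reflection $y\mapsto-y$ preserves the law of $N$ and the space $\cS$, and changes the sign of $\sH$. Replacing $\sQ^*$ by its odd part, we may assume $\E\sQ^*=0$. Since $\kappa_{p,d}>0$, H\"older's inequality forces $\|\sQ^*\|_{p'}=1$. For $p>1$, the formula for $|\sB|$ is the equality case of H\"older's inequality in $\E[\sB\cdot\sQ^*]=\|\sB\|_p$.

Write $\sQ^*=\int g\dd\tilde N$. The right side of \eqref{BR} is finite. Orthogonality to \eqref{simple} says that the predictable process $\int g_t\cdot w\dd y$ vanishes almost everywhere, for each divergence-free $w\in C_c^\infty$. Using a countable dense family of such $w$, we find that $g_t$ belongs almost everywhere to the separable Banach space $\mathcal X$ of gradient fields in $L^2(\R^d)\cap L^q(\R^d)$.

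The space $\nabla C_c^\infty$ is dense in $\mathcal X$. Indeed, as $d\ge3$, an element of $\mathcal X$ has a potential $\psi\in L^{2d/(d-2)}$, which is bounded after mollification. If $\chi_R$ is a standard cutoff at radius $R$, then $\psi\nabla\chi_R\to0$ in $L^2\cap L^\infty$.

By \eqref{BR} and dominated convergence, replacing $g_t$ by $g_t1_{\{\|g_t\|_{\mathcal X}\le n\}}$ changes $\sQ^*$ arbitrarily little in $L^q$. A bounded predictable $\mathcal X$-valued process is a limit in $L^q(\PP\otimes\dd t;\mathcal X)$ of finite sums of terms $\Xi1_{(s,t]}\nabla\psi$. That norm controls the right side of \eqref{BR}, which completes the proof.
\end{proof}

\section{Asymptotics for the Poisson model}\label{sec:poisson}

Let $(x_i,m_i)$ be the points of a Poisson process on $M\times(0,\infty)$ with intensity $T\mu\otimes\pi$. We call them atoms. Set
\[
s_T:=b+\frac1T\sum_im_i,\qquad \nu_T:=\frac1{s_T}\Big(b\mu+\frac1T\sum_im_i\delta_{x_i}\Big),\qquad I:=\int_Me^{-pV/d}\dd\mu,
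\]
with $\nu_T:=\mu$ if $s_T=0$. Note that $I$ is the integral in \eqref{main}.

\begin{theorem}\label{T2}
For $1\le p<\alpha$, we have $\E\W_p^p(\nu_T,\mu)=O(\eps_T^p)$, and $\eps_T^{-p}\W_p^p(\nu_T,\mu)\to\kappa_{p,d}I$ in probability. If $p>1$, then \eqref{law} holds for any couplings $\gamma_T$ of $\mu$ and $\nu_T$ such that $\eps_T^{-p}\int\rho^p\dd\gamma_T\to\kappa_{p,d}I$ in probability.
\end{theorem}

We first estimate the flux given by the linear Poisson equation. We then lift the elements of $\cS$ and $\cG$ to vector fields on $M$. These give the upper and the lower bound, respectively.

\subsection{Scales and transport inequalities}

By Karamata's theory for truncated moments \cite[VIII.9]{Fe}, assumption \eqref{crit} implies, for $q<\alpha$,
\begin{equation}\label{kar}
T\int_{(0,a_T]}\Big(\frac m{a_T}\Big)^2\pi(\dd m)\to0,\qquad T\int_{(a_T,\infty)}\Big(\frac m{a_T}\Big)^q\pi(\dd m)\to0 .
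\end{equation}
Together with \eqref{poi}, this gives
\begin{equation}\label{mass}
\|s_T-1\|_q=o(\eps_T),\qquad1\le q<\alpha .
\end{equation}

For $t\in(0,1)$, define the nonincreasing functions
\[
m_T(t):=\inf\{m:\Lambda(m)\ge(1-t)\Lambda(a_T)\},\qquad r_T(t):=\big(m_T(t)/a_T\big)^{1/(d-1)} .
\]
The map $m_T$ sends Lebesgue measure to the measure $m^\alpha\pi(\dd m)/\Lambda(a_T)$ on $(0,a_T]$. Since $T\Lambda(a_T)=a_T^\alpha$, we can realize the atoms with $m_i\le a_T$ as $m_i=m_T(t_i)$, where
\begin{equation}\label{int}
(t_i,x_i)\text{ is a Poisson process with intensity }r_T(t)^{-d}\dd t\,\mu(\dd x).
\end{equation}
We call $t_i$ the time of the atom and $r_i:=r_T(t_i)$ its radius. The radii at different times are widely separated: for fixed $0<s<t<1$,
\begin{equation}\label{sep}
r_T(s)\to0,\qquad r_T(t)/r_T(s)\to0,\qquad \eps_T/r_T(t)\to0 .
\end{equation}
Indeed, $m_T(t)\to\infty$, and slow variation gives $\Lambda(m_T(t))\sim(1-t)\Lambda(a_T)$. Two sequences with bounded ratio have asymptotically equal values of $\Lambda$, which proves the first two limits. The third follows from $(\eps_T/r_T(t))^d=\Lambda(a_T)^d/m_T(t)^\alpha$ and $\Lambda(m)^d=o(m^\alpha)$.

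Let $G$ be the mean-zero Green function of $-(\Delta+\nabla V\cdot\nabla)$ with respect to $\mu$, and put $K(x,z):=\nabla_xG(x,z)$. For Lipschitz $f$,
\[
\int\mathrm df\big(K(x,z)\big)\,\mu(\dd x)=f(z)-\mu(f),\qquad\int K(x,z)\,\mu(\dd z)=0 .
\]
The usual parametrix gives $|K|\le C\rho^{1-d}$ and, uniformly as $\rho(x,z)\to0$,
\begin{equation}\label{green}
K(x,z)=e^{-V(x)}\,\ee(-\exp_x^{-1}z)+o\big(\rho(x,z)^{1-d}\big).
\end{equation}
For a signed measure $\zeta$ of total mass zero, let $\|\zeta\|_{-1,p}$ be the infimum of $\|j\|_{L^p}$ over vector fields $j$ with $\zeta(f)=\int\mathrm df(j)\dd\mu$ for all $f\in C^1(M)$. Choosing $j=\int K(\cdot,z)\zeta(\dd z)$ shows that
\begin{equation}\label{TV}
\|\zeta\|_{-1,p}\le C\|\zeta\|_{\rm TV},\qquad 1\le p<\alpha .
\end{equation}

\begin{lemma}\label{transport}
Let $\nu,\nu'$ be probability measures on $M$.
\begin{enumerate}
\item[(i)] We have $\W_p(\nu,\mu)\le p\|\nu-\mu\|_{-1,p}$. If $\nu,\nu'\ge c\mu$, then $\W_p(\nu,\nu')\le c^{1/p-1}\|\nu-\nu'\|_{-1,p}$.
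\item[(ii)] For $0<h\le2^{-p}$,
\[
\W_p(\nu,\nu')\le4h^{1/p}\,\W_p(\nu,\mu)+2h^{1/p-1}\|\nu-\nu'\|_{-1,p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is well known, see \cite{Le}. For $p=1$ it follows from Kantorovich duality. For $p>1$, the linear interpolation $\nu_s$ between the two measures solves the continuity equation with velocity $j\,\mathrm d\mu/\mathrm d\nu_s$. If $\nu_s\ge c(s)\mu$, the Benamou--Brenier bound gives $\W_p\le\|j\|_{L^p}\int_0^1c(s)^{1/p-1}\dd s$. Take $c(s)=s$ or $c(s)=c$.

For (ii), compare $\nu$ with $(1-h)\nu+h\mu$, at cost at most $h^{1/p}\W_p(\nu,\mu)$, and do the same for $\nu'$. Applying (i) to the two mixtures gives
\[
\W_p(\nu,\nu')\le h^{1/p}\big(\W_p(\nu,\mu)+\W_p(\nu',\mu)\big)+h^{1/p-1}\|\nu-\nu'\|_{-1,p}.
\]
Now use $\W_p(\nu',\mu)\le\W_p(\nu,\mu)+\W_p(\nu,\nu')$ and absorb the last term.
\end{proof}

\subsection{Estimate of the linear flux}

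Define $J_T(x):=a_T^{-1}\sum_im_iK(x,x_i)$, so that for Lipschitz $f$,
\begin{equation}\label{flux}
s_T\big(\nu_T(f)-\mu(f)\big)=\eps_T\int\mathrm df(J_T)\dd\mu .
\end{equation}
Let $J_T^{\rm s}$ be the part of this sum coming from the small atoms, those with $m_i\le\Lambda(a_T)$.

Fix a small $\eta>0$. Constants denoted by $C$ or implicit in $O(\eta)$ do not depend on $\eta$ or $T$. We write $o_\eta$ for a random variable such that $\lim_{\eta\to0}\limsup_{T\to\infty}\PP(|o_\eta|>c)=0$ for every $c>0$.

Choose finitely many disjoint geodesic balls $O_k$, smaller concentric balls $U_k$, constants $\theta_k$ and coordinates on each $O_k$, such that:
\begin{itemize}
\item $\mu(M\setminus\bigcup_kU_k)\le\eta$, and $\mu$ is Lebesgue measure in the coordinates;
\item on $O_k$ we have $e^{V/d}=(1+O(\eta))\theta_k$, and the Riemannian length of a vector $w$ is $(1+O(\eta))\theta_k^{-1}|w|$.
\end{itemize}
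To obtain such coordinates near a point $z$, multiply normal coordinates by $e^{V(z)/d}$. Then replace the first coordinate by the integral of the density of $\mu$ in that direction. Vitali's covering theorem provides the balls.

Inside $O_k$ we identify points and vectors with their coordinates, and $|\cdot|$ and $\nabla$ are Euclidean. The norms $\|\cdot\|_{L^q}$ on $M$ remain Riemannian. By \eqref{green}, for $x\in U_k$ and $z$ close enough to $x$, uniformly in $x$,
\begin{equation}\label{chart}
|K(x,z)-\ee(x-z)|\le C\eta\,|x-z|^{1-d}.
\end{equation}

For each $k$, complete the points $(t_i,x_i)$ with $x_i\in O_k$ by independent points outside $O_k$, to obtain a Poisson process on $(0,1)\times\R^d$ with intensity $r_T(t)^{-d}\dd t\dd x$. For $x\in\R^d$ put
\[
N_x:=\sum_i\delta_{(t_i,\,(x-x_i)/r_i)} .
\]
By the mapping theorem, \emph{$N_x$ has exactly the law of $N$}. For a Borel function $B$ of $N$ we write $B_x:=B(N_x)$. The dependence on $k$ and $T$ is left implicit.

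\begin{lemma}\label{linear}
For $1\le q<\alpha$ and $T\to\infty$,
\begin{gather*}
\sup_{x\in M}\|J_T(x)\|_q\le C,\qquad\sup_{x\in M}\|J_T^{\rm s}(x)\|_q\to0,\\
\limsup_{T\to\infty}\sup_{x\in U_k}\|J_T(x)-\sH_x\|_q\le C\eta .
\end{gather*}
\end{lemma}

\begin{proof}
Since $K(x,\cdot)$ has mean zero, $J_T(x)$ and $J_T^{\rm s}(x)$ are compensated Poisson integrals. The atoms with $m_i>a_T$ contribute $o(1)$, by \eqref{poi}, \eqref{kar} and the bound $\int|K(x,z)|^q\mu(\dd z)\le C$.

For the other atoms, the intensity is \eqref{int} and the integrand is $r_T(t)^{d-1}K(x,z)$. It is bounded by $C(r/\rho)^{d-1}$, where $r=r_T(t)$ and $\rho=\rho(x,z)$. Since $q(d-1)<d<2(d-1)$, for $R\ge1$ we have
\[
\int_{\rho\le r}\Big(\frac r\rho\Big)^{q(d-1)}\frac{\mu(\dd z)}{r^d}\le C,\qquad\int_{\rho>Rr}\Big(\frac r\rho\Big)^{2(d-1)}\frac{\mu(\dd z)}{r^d}\le CR^{2-d}.
\]
By \eqref{poi}, the compensated integral of any function bounded by $(r/\rho)^{d-1}$ therefore has $L^q$ norm at most
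\begin{equation}\label{pieces}
\begin{aligned}
&C|A|^{1/2}&&\text{if the function is supported in }\{t\in A\},\\
&CR^{1-d/2}&&\text{if it is supported in }\{\rho>Rr\}.
\end{aligned}
\end{equation}
The same bounds hold on $\R^d$. The first claim follows with $A=(0,1)$. The second follows because the times of the small atoms fill a set of measure $\Lambda(\Lambda(a_T))/\Lambda(a_T)\to0$.

For the third claim, note that $r^{d-1}\ee(x-z)=\ee((x-z)/r)$. Split both $J_T(x)$ and $\sH_x$ according to whether $(t,z)$ lies in
\[
\{t\ge\delta,\ |x-z|\le Rr_T(t)\}.
\]
By \eqref{sep}, for large $T$ this region lies in the chart and \eqref{chart} applies on it. By \eqref{pieces}, the two integrals over the region differ by at most $C\eta$ in $L^q$. The remaining parts have norm at most $C(\delta^{1/2}+R^{1-d/2})+o(1)$. Let $T\to\infty$, and then $\delta\to0$ and $R\to\infty$.
\end{proof}

\subsection{Lifting martingales to vector fields}

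\begin{lemma}\label{lift}
Fix $k$.
\begin{enumerate}
\item[(i)] If $B$ is an integrable function of $N$, then $\int_{U_k}B_x\dd x\to|U_k|\,\E B$ in $L^1(\PP)$.
\item[(ii)] Let $\sW$ be a regular element of $\cS$ or $\cG$. There are smooth random vector fields $w_T$, supported within a deterministic distance $o(1)$ of $U_k$, such that for all $1\le q<\infty$ and $A<\infty$,
\begin{equation}\label{approx}
\E\int_{\R^d}\sup_{|x'-x|\le A\eps_T}\big|w_T(x')-1_{U_k}(x)\sW_x\big|^q\dd x\to0 .
\end{equation}
If $\sW\in\cS$, then $\dv w_T=0$. If $\sW\in\cG$, then $w_T$ is the gradient of a smooth function with the same support property.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $N_x$ has the law of $N$. By approximation in $L^1$, we may therefore assume that $B$ is bounded and depends only on the points in $[\delta,1)\times B_R$. Then $B_x$ and $B_{x'}$ are independent when $|x-x'|>2Rr_T(\delta)$. By \eqref{sep}, the variance of the integral tends to zero.

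(ii) By linearity it suffices to treat one term \eqref{simple}, with $\Xi$ as in \eqref{cyl}. Choose $R$ and $s'<s$ such that $w$ is supported in $B_R$ and all $\phi_j$ are supported in $(0,s']\times B_R$. Define the finite sum
\[
w_T(x):=\sum_{i:\ s<t_i\le t,\ x_i\in U_k}\Xi_{x_i}\;w\Big(\frac{x-x_i}{r_i}\Big).
\]
It is supported within distance $Rr_T(s)$ of $U_k$. Its coefficients do not depend on $x$, so it is divergence-free if $w$ is. If $w=\nabla\psi$, it is the gradient of $\sum_i\Xi_{x_i}r_i\psi((x-x_i)/r_i)$.

Let $n_x:=N_x((0,1)\times B_{R+1})$, a Poisson variable whose mean does not depend on $T$ or $x$. Take $T$ large. For $|x'-x|\le A\eps_T$ we have
\[
|w_T(x')-w_T(x)|\le C_\sW\,\frac{A\eps_T}{r_T(t)}\,n_x .
\]
An atom that contributes to $w_T(x)$ satisfies $|x-x_i|\le Rr_T(s)$, while $\Xi$ only sees atoms of radius at least $r_T(s')$. Since $F$ and the $\phi_j$ are Lipschitz,
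\[
|\Xi_{x_i}-\Xi_x|\le C_\sW\,\frac{r_T(s)}{r_T(s')}\,n_x .
\]
Hence $|w_T(x)-\sW_x|\le C_\sW\,n_x^2\,r_T(s)/r_T(s')$ whenever $x\in U_k$ is at distance more than $Rr_T(s)$ from $\partial U_k$. The remaining relevant points form a layer around $\partial U_k$ of vanishing measure, on which both terms in \eqref{approx} are at most $C_\sW n_x$. Now \eqref{approx} follows from \eqref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{flux} and Lemma \ref{transport}(i), $\W_p(\nu_T,\mu)\le2p\,\eps_T\|J_T\|_{L^p}$ on the event $s_T\ge1/2$. By \eqref{mass}, the complementary event has probability $o(\eps_T^p)$. Lemma \ref{linear} then gives $\E\W_p^p(\nu_T,\mu)=O(\eps_T^p)$.

\medskip\noindent\emph{Step 1: upper bound.}
Let $\bar\nu_T$ be obtained from $\nu_T$ by replacing $\delta_{x_i}$ with $\mu$ for every small atom. Then
\[
\|\nu_T-\bar\nu_T\|_{-1,p}\le\eps_Ts_T^{-1}\|J^{\rm s}_T\|_{L^p}=o_\PP(\eps_T).
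\]
Lemma \ref{transport}(ii), with $h$ arbitrarily small, gives $\W_p(\nu_T,\bar\nu_T)=o_\PP(\eps_T)$.

The mass $T^{-1}\sum m_i$ of the other atoms has expectation $\int_{m>\Lambda(a_T)}m\,\pi(\dd m)\to0$. Thus $\bar\nu_T\ge(1-o_\PP(1))\mu$. By Lemma \ref{transport}(i), for any random field $v_T$ with $\dv_\mu v_T=0$,
\begin{equation}\label{up}
\eps_T^{-1}\W_p(\nu_T,\mu)\le(1+o_\PP(1))\,\|J_T+v_T\|_{L^p}+o_\PP(1).
\end{equation}

Choose a regular $\sV\in\cS$ with $\E|\sH+\sV|^p\le\kappa_{p,d}+\eta$. Let $v_T$ be the sum over $k$ of its lifts from Lemma \ref{lift}(ii). For large $T$ these are supported in the sets $O_k$, where $\mu$ is Lebesgue measure, so $\dv_\mu v_T=0$.

By Lemma \ref{linear} and \eqref{approx}, the field $J_T+v_T$ differs from $\sum_k1_{U_k}(\sH+\sV)_x$ by a field of $L^p$ norm $o_\eta$. Here we used $\mu(M\setminus\bigcup U_k)\le\eta$ and the pointwise moment bound on $J_T$. Also
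\begin{equation}\label{riem}
\sum_k\theta_k^{-p}|U_k|=I+O(\eta).
\end{equation}
Lemma \ref{lift}(i) now gives $\|J_T+v_T\|_{L^p}^p=\kappa_{p,d}I+o_\eta$. Letting $\eta\to0$ in \eqref{up}, we obtain
\[
\eps_T^{-p}\W_p^p(\nu_T,\mu)\le\kappa_{p,d}I+o_\PP(1).
\]

\medskip\noindent\emph{Step 2: lower bound for $p>1$.}
Choose a regular $\sQ\in\cG$ with $\|\sQ-\sQ^*\|_{p'}\le\eta$. Let $\nabla f_k$ be its lift in the $k$-th chart, and put
\[
f:=\sum_k\theta_k^{-p}f_k,\qquad g(x):=\sum_k1_{U_k}(x)\,\theta_k^{1-p}|\sQ^*_x| .
\]
Choose $A=A(\eta)$ with $\|\sQ\|_{2p'}A^{-(p-1)/2}\le\eta$. Let $Df(x)$ be the supremum of the Riemannian norm of $\mathrm df$ over the ball of radius $A\eps_T$ around $x$. Lemmas \ref{linear} and \ref{lift}, Proposition \ref{dual} and \eqref{riem} give
\begin{equation}\label{three}
\begin{gathered}
\int\mathrm df(J_T)\dd\mu=\kappa_{p,d}^{1/p}I+o_\eta,\\
\|g\|_{L^{p'}}^{p'}=I+o_\eta,\qquad\|(Df-g)^+\|_{L^{p'}}=o_\eta .
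\end{gathered}
\end{equation}

Let $\gamma_T$ be any coupling of $\mu$ and $\nu_T$ with $W:=\|\rho\|_{L^p(\gamma_T)}=O_\PP(\eps_T)$. If $\rho(y,z)\le A\eps_T$, then $f(z)-f(y)\le\rho(y,z)Df(y)$.

For the other pairs we use Morrey's inequality, which applies because $p'>d$. It gives $|f(z)-f(y)|\le C\rho(y,z)\mathcal M(y)$, where $\mathcal M^{p'}$ is the Hardy--Littlewood maximal function of $|\mathrm df|^{p'}$. The maximal theorem gives $\|\mathcal M\|_{L^{2p'}}\le C\|\mathrm df\|_{L^{2p'}}$, and Lemma \ref{lift} bounds the latter by $C\|\sQ\|_{2p'}+o_\PP(1)$. By the inequalities of H\"older and Markov, these pairs contribute at most
\[
CW\,\|\mathcal M\|_{L^{2p'}}\big(W/(A\eps_T)\big)^{(p-1)/2}=\eps_T\,o_\eta
\]
to $\nu_T(f)-\mu(f)=\int(f(z)-f(y))\dd\gamma_T$. Combining this with \eqref{flux} and \eqref{three},
\begin{equation}\label{holder}
\eps_T^{-1}\int\rho(y,z)\,g(y)\,\gamma_T(\dd y,\dd z)\ge\kappa_{p,d}^{1/p}I+o_\eta .
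\end{equation}
H\"older's inequality yields $W/\eps_T\ge(\kappa_{p,d}I)^{1/p}+o_\eta$. Taking $\gamma_T$ optimal and letting $\eta\to0$ proves the lower bound.

\medskip\noindent\emph{Step 3: the law of the distances.}
Suppose that $p>1$ and $W/\eps_T\to(\kappa_{p,d}I)^{1/p}$ in probability. Then \eqref{holder} is an equality in H\"older's inequality up to $o_\eta$. Uniform convexity of $L^p(\gamma_T)$ implies
\[
\big\|\eps_T^{-1}\rho(y,z)-\kappa_{p,d}^{1/p}\,g(y)^{p'-1}\big\|_{L^p(\gamma_T)}=o_\eta .
\]
By Proposition \ref{dual}, $\kappa_{p,d}^{1/p}g(y)^{p'-1}=\theta_k^{-1}|\sB_y|$ on $U_k$. Applying Lemma \ref{lift}(i) to $\varphi(|\sB|)$ and letting $\eta\to0$ gives \eqref{law}.

\medskip\noindent\emph{Step 4: lower bound for $p=1$.}
We use M\"uller's theorem \cite{Mu} for the unit ball, in the following equivalent form. For every $\beta>0$ there is $\beta'>0$ such that, if $u\in W^{1,1}_{\rm loc}(\R^d)$ and $\int(|\nabla u|-1)^+\dd x\le\beta'$, then some $(1+\beta)$-Lipschitz function $\tilde u$ satisfies $|\{\tilde u\ne u\}|\le\beta$.

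Fix $q\in(1,\alpha)$, with conjugate exponent $q'$. Choose cutoffs $\chi_k\in C_c^\infty(O_k)$ with values in $[0,1]$, equal to one near $\overline U_k$. Take $\beta$ small in terms of $\eta$, the cutoffs and the number of charts. Then choose a regular $\sQ\in\cG$ with $\|\sQ-\sQ^*\|_{q'}\le\min(\eta,\beta'/2)$, and let $\nabla f_k$ be its lifts.

Since $|\sQ^*|\le1$, Lemma \ref{lift} shows that $\int(|\nabla f_k|-1)^+\dd x\le\beta'$ for all $k$, with probability tending to one. On this event, let $\tilde f_k$ be given by M\"uller's theorem. Every point of the support of $\nabla\chi_k$ is within distance $C\beta^{1/d}$ of a point where $\tilde f_k=f_k=0$. For small $\beta$, the function $\chi_k\tilde f_k$ is therefore $(1+2\eta)$-Lipschitz. It equals $f_k$ outside a set of measure $\beta$, so
\[
\sum_k\int|\nabla(\chi_k\tilde f_k-f_k)|^{q'}\dd x\le C\sum_k\Big(\beta+\int\big((|\nabla f_k|-1)^+\big)^{q'}\dd x\Big)=o_\eta .
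\]
The function $f:=\sum_k\theta_k^{-1}\chi_k\tilde f_k$ is $(1+C\eta)$-Lipschitz on $M$. By Lemmas \ref{linear} and \ref{lift}, used with the exponents $q$ and $q'$,
\[
\int\mathrm df(J_T)\dd\mu=\kappa_{1,d}I+o_\eta .
\]
Kantorovich duality and \eqref{flux} give $\eps_T^{-1}\W_1(\nu_T,\mu)\ge\kappa_{1,d}I+o_\eta$. Letting $\eta\to0$ completes the proof. \qed

\section{Proof of theorem \ref{T1}}\label{sec:proof}

Fix $q\in(p,\alpha)$. We construct $\mu_T$ and $\nu_T$ on one probability space so that
\begin{equation}\label{close}
\|\W_q(\mu_T,\nu_T)\|_q=o(\eps_T).
\end{equation}

Let $(u_i,m_i)$ be the times and sizes of the jumps of $S$ in $[0,T]$. The empirical measure of $Y$ over the random interval $[0,S_T]$ is
\[
\hat\mu_T:=\frac1{S_T}\Big(bT\mu_T^0+\sum_im_i\delta_{X_{u_i}}\Big),
\]
with $\hat\mu_T:=\mu$ if $S_T=0$. Given $X$, the pairs $(X_{u_i},m_i)$ form a Poisson process with intensity $T\mu^0_T\otimes\pi$.

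Choose measurably a $\W_2$-optimal coupling $\gamma^0$ of $\mu_T^0$ and $\mu$. Independently for each $i$, draw $x_i$ from the conditional law of $\gamma^0$ given that its first coordinate is $X_{u_i}$. Then $(x_i,m_i)$ is a Poisson process with intensity $T\mu\otimes\pi$. It defines $\nu_T$, with $s_T=S_T/T$.

Given $X$ and the masses, each pair $(X_{u_i},x_i)$ has law $\gamma^0$. The measure $S_T^{-1}(bT\gamma^0+\sum_im_i\delta_{(X_{u_i},x_i)})$ couples $\hat\mu_T$ and $\nu_T$, so \eqref{rates} gives
\begin{equation}\label{hat}
\E^x\W_2^2(\hat\mu_T,\nu_T)\le\E^x\W_2^2(\mu_T^0,\mu)=O(T^{-2/d})=o(\eps_T^2).
\end{equation}
Since $q<2$, Theorem \ref{T2} with exponent $q$ shows that $\|\W_q(\hat\mu_T,\mu)\|_q=O(\eps_T)$.

Next, $T\mu_T$ and $S_T\hat\mu_T$ are the occupation measures of $Y$ over two nested intervals. Hence $\|\mu_T-\hat\mu_T\|_{\rm TV}\le2|s_T-1|$. By \eqref{mass}, \eqref{TV} and Lemma \ref{transport}(ii), for every small $h$,
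\[
\|\W_q(\mu_T,\hat\mu_T)\|_q\le Ch^{1/q}\eps_T+h^{1/q-1}o(\eps_T).
\]
Together with \eqref{hat}, this proves \eqref{close}.

For weighted samples, we obtain $\nu_n$ by using the first $\mathsf n$ points of the same sequence, where $\mathsf n$ is an independent Poisson variable of mean $n$. Write $\Sigma_l:=\sum_{i\le l}m_i$. The two measures are at total variation distance at most $2\min(1,|\Sigma_{\mathsf n}-\Sigma_n|/\Sigma_n)$. We have $\|\Sigma_{\mathsf n}-\Sigma_n\|_q\le C\sqrt n$, and $\PP(\Sigma_n<n/2)$ is exponentially small. So this distance has $L^q$ norm $O(n^{-1/2})=o(\eps_n)$. The same application of Lemma \ref{transport}(ii) gives \eqref{close}.

In both settings, \eqref{close} and Theorem \ref{T2} show that $\eps_T^{-p}\W_p^p(\mu_T,\mu)\to\kappa_{p,d}I$ in probability. They also show that $\eps_T^{-1}\W_p(\mu_T,\mu)$ is bounded in $L^q$. Since $q>p$, uniform integrability yields \eqref{main}.

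Finally, let $p>1$. Glue an optimal coupling of $\mu$ and $\mu_T$ to an optimal coupling of $\mu_T$ and $\nu_T$. This produces a coupling of $\mu$ and $\nu_T$ whose transport distances differ from the original ones by $o_\PP(\eps_T)$ in $L^p$. The last assertion of Theorem \ref{T2} applies to it, and \eqref{law} follows. \qed

\end{document}
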